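\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\stem}{\operatorname{stem}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\res}{{\restriction}}

\begin{document}

\title[The $\pi$-weight of countable Fr\'echet-Urysohn spaces]
{Short proofs of two theorems on the $\pi$-weight of countable
Fr\'echet-Urysohn spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dow proved that countable regular Fr\'echet-Urysohn spaces have
$\pi$-weight at most $\aleph_1$ in the Miller model, and that they
realize every uncountable $\pi$-weight up to $\kappa$ after adding
$\kappa$ random reals. We give short proofs of both theorems. The
examples in the second proof are topological groups.
\end{abstract}

\maketitle

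\section{Introduction}

A space is Fr\'echet-Urysohn if each point of the closure of a set is
the limit of a sequence from that set. A family of non-empty open sets
is a $\pi$-base if some member of it fits inside any given non-empty
open set, and the least size of such a family is the $\pi$-weight.
For us regularity includes the Hausdorff property.
Hru\v s\'ak and Ramos-Garc\'ia \cite{HR} showed that, consistently,
all countable Fr\'echet-Urysohn groups are metrizable. In contrast, Dow
\cite{Dow14} constructed in ZFC a countable regular Fr\'echet-Urysohn
space of $\pi$-weight at least $\mathfrak b$. Barman and Dow
\cite[Theorem 3.1]{BD12} showed that in the Cohen model the
$\pi$-weight of such a space never exceeds $\aleph_1$. Recently Dow
\cite{Dow25} obtained the same bound in the Miller model, and showed
that no such bound holds in the random real model. We reprove these
last two results.

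For the Miller model, Dow introduces a bounding property of a set with
respect to a topology, a family of converging sequences and an
elementary submodel. He then proves a preservation theorem for it, in
which names for nowhere dense sets are reinterpreted at the
intermediate stages of the iteration. Our observation is that no
topological property has to be carried through the iteration. The
Cohen model argument of \cite{BD12}, which Shibakov \cite{Shibakov}
adapted to sequential groups, diagonalizes against one nowhere dense
set for each condition of a countable poset. It still works if that
poset is replaced by the trace of the Miller iteration on a countable
elementary submodel, because the iteration is strongly proper in the
sense of Shelah \cite[Chapter IX, \S2]{Shelah}. This is a known fact
of pure forcing theory, and we include a short proof of it. The
reflection to an intermediate model and the lemma on nowhere dense sets
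are the ones used in \cite{Dow25}.

For the random real model we keep Dow's plan of refining a metric
topology by random clopen sets, chosen so that many converging
sequences survive. We change the underlying space from $\omega^{<\omega}$ to
the algebra of clopen subsets of $2^\omega$. The measure estimates then
reduce to the Borel--Cantelli lemma, singular cardinals need no
separate treatment, and the resulting spaces are groups.

\section{The upper bound in the Miller model}

This section is devoted to the main theorem of \cite{Dow25}. Its proof
follows three lemmas.

\begin{theorem}[CH]\label{main}
After the countable support iteration of Miller forcing of length
$\omega_2$, no countable regular Fr\'echet-Urysohn space has
$\pi$-weight greater than $\aleph_1$.
\end{theorem}

Miller forcing $\mathbb M$ consists of the non-empty trees
$T\subseteq\omega^{<\omega}$ in which each node has one or infinitely
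many immediate successors and extends to a node of the second kind,
called a branching node. The order is inclusion. The least branching
node of $T$ is $\stem(T)$, and $T_t$ is the set of nodes of $T$
comparable with $t$. By a \emph{Miller iteration} we mean a countable
support iteration $\langle P_\alpha:\alpha\le\lambda\rangle$ of
$\mathbb M$, and $\Gamma_\alpha$ names the generic filter on
$P_\alpha$. Like $\mathbb M$, each $P_\alpha$ is separative, so
$s\Vdash p\in\Gamma_\alpha$ implies $s\le p$. Elementary submodels are
taken in $H(\theta)$ for a large regular $\theta$.

The first two lemmas show that Miller iterations are strongly proper.
This notion of Shelah's is equivalent to the property $(\dagger)$ of
Repov\v s and Zdomskyy \cite{RZ}, whose preservation under countable
support iteration is proved in \cite[Theorem 2.5]{HSZ}. Our argument
is the usual fusion, followed by the usual proof that properness is
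preserved \cite[Lemma 2.8]{Abraham}.

\begin{lemma}\label{single}
Let $\mathcal S\subseteq\mathbb M$ be such that $S_t\in\mathcal S$
whenever $t\in S\in\mathcal S$, and let $\mathcal D_n$, $n\in\omega$,
be dense subsets of $\mathcal S$. Then each $S\in\mathcal S$ contains
a tree $T\in\mathbb M$ below which every $\mathcal D_n$ is pre-dense.
\end{lemma}

\begin{proof}
Put $\mathcal A_0=\{S\}$. Form $\mathcal A_{n+1}$ by choosing, for each
$R\in\mathcal A_n$ and each immediate successor $t$ of $\stem(R)$ in
$R$, one member of $\mathcal D_n$ contained in $R_t$. The stems of the
members of $\mathcal A_n$ are pairwise incomparable. Let $T$ consist of
all initial segments of the stems of the trees in
$\bigcup_n\mathcal A_n$. Then $T$ is a Miller tree whose branching
nodes are exactly these stems, and $T_{\stem(R)}\subseteq R$ for every
$R\in\bigcup_n\mathcal A_n$. In particular $T\subseteq S$. Any Miller
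tree $T'\subseteq T$ contains $\stem(R)$ for some
$R\in\mathcal A_{n+1}\subseteq\mathcal D_n$, and so is compatible with
$R$.
\end{proof}

The dense sets in the next lemma need not belong to $M$.

\begin{lemma}\label{iterate}
Let $M$ be a countable elementary submodel containing a Miller
iteration $\langle P_\alpha:\alpha\le\lambda\rangle$, and let $E_n$,
$n\in\omega$, be dense subsets of $P_\lambda\cap M$. Then every
condition in $P_\lambda\cap M$ has an extension forcing that
$\Gamma_\lambda$ meets every $E_n$.
\end{lemma}

\begin{proof}
Take a countable elementary submodel $N$ having $M$ and
$\langle E_n:n\in\omega\rangle$ as elements. Below, $\alpha\le\beta$
range over $M\cap(\lambda+1)$. Write $Q_\alpha=P_\alpha\cap M$, and
call a $P_\alpha$-generic filter \emph{good} if it meets every dense
subset of $Q_\alpha$ that belongs to $N$. We first note the following.
\begin{itemize}
\item[(1)] Suppose that $G_\alpha$ is good, $E\in N$ is dense in
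$Q_\beta$, $p\in Q_\beta$, and $p\res\alpha\in G_\alpha$. Then there is
an $r\in E$ with $r\le p$ and $r\res\alpha\in G_\alpha$.
\end{itemize}
Indeed, the set
\[
\{s\in Q_\alpha: s\perp p\res\alpha\}\cup
\{r\res\alpha: r\in E,\ r\le p\}
\]
belongs to $N$. It is dense in $Q_\alpha$, since an $s\in Q_\alpha$
compatible with $p\res\alpha$ has a common extension with $p$ in
$Q_\beta$, and hence one in $E$. So $G_\alpha$ meets this set, and it
can only do so in the second part.

We prove the next statement by induction on $\beta$. The lemma is the
case $\alpha=0$, $\beta=\lambda$.
\begin{itemize}
\item[(2)] Let $\dot p$ be a $P_\alpha$-name, and let $q\in P_\alpha$
force that $\Gamma_\alpha$ is good, $\dot p\in Q_\beta$, and
$\dot p\res\alpha\in\Gamma_\alpha$. Then some $q'\in P_\beta$ with
$q'\res\alpha=q$ forces that $\Gamma_\beta$ is good and
$\dot p\in\Gamma_\beta$.
\end{itemize}
There is nothing to prove if $\alpha=\beta$, so let $\alpha<\beta$.

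Suppose that $\beta$ is a successor. Applying the induction hypothesis
first, we may assume that $\beta=\alpha+1$. Work in $V[G_\alpha]$, where
$q\in G_\alpha$, and let $p$ be the value of $\dot p$. For
$E\subseteq Q_\beta$ put
\[
E^*=\{\val_{G_\alpha}(r(\alpha)): r\in E,\ r\res\alpha\in G_\alpha\}.
\]
The family $\mathcal S=Q_\beta^*$ is closed under passing from $S$ to
$S_t$ for $t\in S$, since this operation can be performed on names
inside $M$. By (1), $E^*$ is dense in $\mathcal S$ for each of the
countably many dense $E\subseteq Q_\beta$ in $N$. Lemma \ref{single}
gives a tree $T\subseteq\val_{G_\alpha}(p(\alpha))$ below which all
these $E^*$ are pre-dense. Let $q'$ be $q$ followed by a name for $T$.
Then $q'$ forces that $\Gamma_\beta$ contains $\dot p$ and meets each
such $E$.

Suppose that $\beta$ is a limit. Choose
$\alpha=\gamma_0<\gamma_1<\cdots$ cofinal in $M\cap\beta$, and list the
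dense subsets of $Q_\beta$ in $N$ as $\{D_n:n\in\omega\}$. Starting with
$q_0=q$ and $\dot p_0=\dot p$, we choose $q_n\in P_{\gamma_n}$ and
$P_{\gamma_n}$-names $\dot p_n$ so that
\[
q_n\Vdash\text{``$\Gamma_{\gamma_n}$ is good, $\dot p_n\in Q_\beta$, and
$\dot p_n\res\gamma_n\in\Gamma_{\gamma_n}$''}.
\]
Given these, (1) provides a $P_{\gamma_n}$-name $\dot p_{n+1}$ that
$q_n$ forces to be a member of $D_n$ below $\dot p_n$ with
$\dot p_{n+1}\res\gamma_n\in\Gamma_{\gamma_n}$. The induction
hypothesis, applied to $q_n$ and $\dot p_{n+1}\res\gamma_{n+1}$,
provides $q_{n+1}$ with $q_{n+1}\res\gamma_n=q_n$.

Let $q'$ be $\bigcup_n q_n$, extended trivially to $\beta$. Take a
generic $G_\beta$ containing $q'$, and let $p_n$ be the value of
$\dot p_n$. It suffices to show that each $p_n$ is in $G_\beta$. As the
$p_k$ decrease, $p_n\res\gamma_k\in G_{\gamma_k}$ for all $k$. If
$s\in G_\beta$ forces this, then $s\res\gamma_k\le p_n\res\gamma_k$ for
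all $k$. The support of $p_n$ is countable and belongs to $M$, so it is
contained in $M\cap\beta\subseteq\sup_k\gamma_k$. Hence $s\le p_n$.
\end{proof}

The topological ingredient is due to Barman and Dow \cite{BD11}. An
infinite set converges to a point if every neighborhood of the point
contains all but finitely many of its elements.

\begin{lemma}\label{nwd}
Let $m$ be a non-isolated point of a countable Hausdorff
Fr\'echet-Urysohn space $X$, and let $K_n$, $n\in\omega$, be closed
nowhere dense sets. Then some infinite set converging to $m$ has finite
intersection with every $K_n$.
\end{lemma}

\begin{proof}
Write $X\setminus\{m\}=\{x_n:n\in\omega\}$, and choose open sets
$W_n\ni x_n$ with $m\notin\overline{W_n}$. The closure of
$B=\bigcup_n\bigl(W_n\setminus(K_0\cup\dots\cup K_n)\bigr)$ contains
every $x_n$, and therefore $m$. Take an infinite $A\subseteq B$
converging to $m$. Then $A$ has finite intersection with each $W_i$,
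and $A\cap K_n\subseteq\bigcup_{i<n}W_i$.
\end{proof}

Now assume CH, let $G$ be generic for the Miller iteration of length
$\omega_2$, and write $V_\alpha=V[G_\alpha]$. We use these standard
facts (see \cite{Abraham,BJ,Goldstern}). The iteration is proper and
$\aleph_2$-cc. For $\alpha<\omega_2$, the model $V_\alpha$ satisfies CH
and $V[G]$ is an extension of it by a Miller iteration. No reals first
appear at a stage of uncountable cofinality.

They yield the usual reflection: for every
$F:\mathcal P(\omega)\to\mathcal P(\omega)$ in $V[G]$ there is an
$\alpha<\omega_2$ with $F\res V_\alpha\in V_\alpha$. To see this, work
in $V$ and fix, for each $\gamma<\omega_2$, a list of $\aleph_1$ many
$P_\gamma$-names forced to exhaust the reals of $V_\gamma$. By the chain
condition, for each listed $\dot x$ there is a $P_\delta$-name $\dot y$
for $\dot F(\dot x)$, with $\delta<\omega_2$. Choose $\alpha<\omega_2$
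of cofinality $\omega_1$ such that $\delta<\alpha$ whenever
$\gamma<\alpha$. The pairs $(\dot x,\dot y)$ with $\gamma<\alpha$ give a
$P_\alpha$-name for $F\res V_\alpha$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau\in V[G]$ be a regular Fr\'echet-Urysohn topology on $\omega$.
For $Y\subseteq\omega$, let $F(Y)$ be a real coding
\begin{itemize}
\item the closure $\overline Y$, and a subset of $Y$ converging to each
point of $\overline Y\setminus Y$;
\item for each point to which $Y$ does not converge, an open
neighborhood of it omitting infinitely many elements of $Y$ (if $Y$ is
infinite);
\item disjoint open neighborhoods for each pair of distinct points.
\end{itemize}
Choose $\alpha<\omega_2$ with $F\res V_\alpha\in V_\alpha$. Then
$\sigma=\tau\cap V_\alpha$ belongs to $V_\alpha$ and is a Hausdorff
Fr\'echet-Urysohn topology there. Moreover, an infinite set in
$V_\alpha$ that converges to a point in $\sigma$ also converges to it in
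$\tau$. Since $|\sigma|\le\aleph_1$, it suffices to show that
$\sigma\setminus\{\emptyset\}$ is a $\pi$-base for $\tau$.

If it is not, then by regularity some point $m$ has a $\tau$-closed
neighborhood $K$ containing no non-empty member of $\sigma$. Work in
$V_\alpha$, and let $P$ be the remaining Miller iteration. Fix names
$\dot\tau,\dot K$ and a condition $p\in P$ forcing that $\dot K$ is such
a neighborhood of $m$, and that the $\sigma$-converging sets of
$V_\alpha$ keep their limits in $\dot\tau$. For $r\le p$ put
\[
K_r=\{x\in\omega: r\Vdash x\in\dot K\}.
\]
If a subset of $K_r$ converges to $x$ in $\sigma$, then $r$ forces
$x\in\dot K$. So $K_r$ is $\sigma$-closed, and by the choice of $p$ it
has empty interior. Since $m\in K_p$, the point $m$ is not isolated in
$\sigma$.

Let $M$ be a countable elementary submodel containing the iteration,
$p$ and $\dot K$. By Lemma \ref{nwd} there is an infinite set $A$
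converging to $m$ in $\sigma$ such that $A\cap K_r$ is finite for every
$r\le p$ in $M$. For each $n\in\omega$ the set
\[
E_n=\{r\in P\cap M: r\perp p,\ \text{ or }\ r\Vdash a\notin\dot K
\text{ for some } a\in A \text{ with } a>n\}
\]
is dense in $P\cap M$. Indeed, given $r\le p$ in $M$, pick $a>n$ in
$A\setminus K_r$. By elementarity some extension of $r$ in $M$ forces
$a\notin\dot K$. Lemma \ref{iterate} now gives a $q\le p$ forcing that
$A\setminus\dot K$ is infinite. But $p$ forces that $A$ converges to $m$
and that $\dot K$ is a neighborhood of $m$, a contradiction.
\end{proof}

\section{Fr\'echet-Urysohn groups in the random real model}

Let $\kappa$ be an infinite cardinal, and let
$\langle r_\alpha:\alpha<\kappa\rangle$ be generic over $V$ for the
measure algebra of $(2^\omega)^\kappa$. For $C\subseteq\kappa$ in $V$,
let $V_C=V[\langle r_\alpha:\alpha\in C\rangle]$. We need two standard
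facts \cite{Kunen}. Every real of the extension lies in $V_C$ for some
countable $C\in V$. If $\alpha\notin C$, then $r_\alpha$ avoids every
Borel null set coded in $V_C$; in particular the $r_\alpha$ are
distinct.

Let $X$ be the countable group of clopen subsets of $2^\omega$ under
symmetric difference, with the invariant metric
$d(a,b)=\mu(a\mathbin\triangle b)$, where $\mu$ is the usual measure.
Put
\[
U_\alpha=\{a\in X:r_\alpha\in a\}.
\]
For $B\subseteq\kappa$, let $\tau_B$ be generated by the metric topology
and the sets $U_\alpha$ and $X\setminus U_\alpha$ for $\alpha\in B$. The
characteristic function of $U_\alpha$ is a homomorphism into
$\mathbb Z_2$, so $(X,\tau_B)$ embeds as a subgroup of
$(X,d)\times\mathbb Z_2^B$. It is therefore a regular topological group
of weight at most $|B|+\aleph_0$.

\begin{claim}\label{frechet}
For every $\lambda\le\kappa$, the topology $\tau_\lambda$ is
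Fr\'echet-Urysohn.
\end{claim}

\begin{proof}
Let $a$ be in the $\tau_\lambda$-closure of $Y$, and choose a countable
$C$ with $Y\in V_C$. The coarser topology $\tau_{C\cap\lambda}$ has a
countable base in $V_C$. So in $V_C$ there is a sequence of points
$y_n\in Y$ that converges to $a$ in $\tau_{C\cap\lambda}$ and satisfies
$d(y_n,a)<2^{-n}$. By the Borel--Cantelli lemma, the points belonging to
infinitely many $y_n\mathbin\triangle a$ form a null set, and this set
is coded in $V_C$. Each $r_\alpha$ with $\alpha\notin C$ avoids it. That
is, for all but finitely many $n$ we have $y_n\in U_\alpha$ if and only
if $a\in U_\alpha$. Hence $y_n$ converges to $a$ in $\tau_\lambda$.
\end{proof}

\begin{claim}\label{dense}
If $\gamma\in\kappa\setminus B$, then $U_\gamma$ is $\tau_B$-dense.
\end{claim}

\begin{proof}
A basic neighborhood of $a$ is given by an $\varepsilon>0$ and a finite
$H\subseteq B$. It consists of those $b$ with $d(a,b)<\varepsilon$ that
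agree with $a$ at $r_\alpha$ for all $\alpha\in H$. Choose a clopen
$c\ni r_\gamma$ with $\mu(c)<\varepsilon$ and $r_\alpha\notin c$ for
$\alpha\in H$. Then $a\cup c$ lies in this neighborhood and in
$U_\gamma$.
\end{proof}

We obtain Dow's second theorem, with groups as the witnesses.

\begin{theorem}
After adding $\kappa$ random reals, each uncountable cardinal
$\lambda\le\kappa$ is the $\pi$-weight of a countable regular
Fr\'echet-Urysohn topological group.
\end{theorem}

\begin{proof}
The group $(X,\tau_\lambda)$ is Fr\'echet-Urysohn by Claim
\ref{frechet}, and its weight is at most $\lambda$. If it had a
$\pi$-base of size less than $\lambda$, it would have one consisting of
basic open sets. All of these would belong to $\tau_B$ for some
$B\subseteq\lambda$ with $|B|<\lambda$. For
$\gamma\in\lambda\setminus B$, Claim \ref{dense} shows that none of them
is contained in the non-empty open set $X\setminus U_\gamma$.
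\end{proof}

Dow \cite{Dow25} records Moore's question of whether ZFC provides a
countable regular Fr\'echet-Urysohn space of $\pi$-weight exactly
$\mathfrak b$. The answer is positive when $\mathfrak c\le\aleph_2$
\cite[Proposition 30]{FGHK}. Our proof of Theorem \ref{main} suggests
another question, namely how far strong properness can be weakened.

\begin{question}
Assume CH. Does the conclusion of Theorem \ref{main} hold after every
countable support iteration of length $\omega_2$ of proper posets of
size $\aleph_1$ that preserve non-meager sets?
\end{question}

\end{document}
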